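\documentclass[12pt]{article}

\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\rev}{\textsc{Rev}}
\newcommand{\opt}{\textsc{Opt}}

\begin{document}

\title{A Short Route from Lazy to Eager Reserve Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A second price auction can enforce personalized reserve prices after selecting the top bidder (\emph{lazy} reserves) or before (\emph{eager} reserves). Paes Leme, P\'al and Vassilvitskii proved that when bidders are independent, the best eager auction earns at least as much as the best lazy one. We replace their inductive proof with a single coupling: sample for each bidder a bid conditioned to miss her reserve, and run the eager auction with the largest sample as a common floor. The argument allows arbitrary bid distributions and arbitrary tie-breaking. For distributions without atoms, it also shows that this eager auction has exactly the same distribution of outcomes as the lazy one.
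\end{abstract}

\section{Introduction}

A seller who faces different kinds of buyers has good reason to quote them different minimum prices. Myerson's optimal auction \cite{Myerson81} does this, but it also ranks buyers by transformed bids. Hartline and Roughgarden \cite{HR09} showed that, under distributional assumptions, a seller who ranks by bid and personalizes only the reserves still earns a constant fraction of the optimum. Such a seller must decide when to check the reserves. Dhangwatnotai, Roughgarden and Yan \cite{DRY15} distinguished the \emph{lazy} auction, which checks only the top bidder, from the \emph{eager} auction, which screens everyone at the start.

Neither choice is better on every bid vector. Chawla, Fu and Karlin \cite{CFK14} showed that the eager auction earns at least as much in expectation when values are independent and regular and the reserves are the monopoly prices or higher. Paes Leme, P\'al and Vassilvitskii \cite{PPV16} proved that, once each auction is given its own optimal reserves, independence alone suffices. They also showed that this conclusion can fail for correlated bids.

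Their proof is the only one we know of the general statement. It sorts the bidders by reserve and processes them one at a time. Each step selects a low bid for the current bidder by comparing conditional revenues, trims her distribution, and raises the reserves of the later bidders. An induction with three invariants tracks the changing distributions and reserves. A final stochastic dominance argument returns to the original distributions.

\subsection{Our Contributions}

We give a direct proof of the theorem on independent bidders, Theorem~7 in the arXiv version of \cite{PPV16} (Theorem~\ref{thm:main} below). We draw one sample per bidder, all at once, and compare the two auctions realization by realization. The proof needs no ordering of the bidders, induction, trimmed distributions, or monotonicity of revenue in the bids. It also gives the distribution of the eager reserves explicitly.

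The idea that a bid below its reserve can be imitated by raising the other reserves comes from \cite{PPV16}, whose procedure also ends with the original reserves raised to a common level. Pricing by samples is a familiar device as well: see \cite{DRY15}, and the resampled thresholds that Beyhaghi et al.\ \cite{BGPPS21} use to approximate the optimal auction. Our contribution is the observation that one floor, the maximum of independent below-reserve samples, handles all bidders simultaneously.

We then show that for atomless distributions the coupling loses nothing, so that the lazy auction is a mixture of eager auctions as far as the distribution of outcomes is concerned (Proposition~\ref{prop:exact}). For completeness, Section~\ref{sec:correlated} proves the other two comparisons of \cite{PPV16}: the factor of two for arbitrary bidders, and dominance for symmetric bidders. Those arguments were already short, and we only condense them.

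\section{Preliminaries}

One item is offered to $n$ bidders. Their bids $\vc{b}=(b_1,\dots,b_n)$ are non-negative and have joint distribution $\D$. Both auctions below are truthful, so we identify bids with values. We make no assumption about densities, regularity or moments.

Reserves form a non-negative vector $\vc{r}=(r_1,\dots,r_n)$. Raising them to a \emph{floor} $t\ge 0$ gives the vector
\[
\vc{r}\vee t=(\max(r_1,t),\dots,\max(r_n,t)).
\]
A maximum over the empty set is $0$.

\section{Lazy and Eager Auctions}

\noindent{\bf Lazy Reserves}:
\begin{itemize}\itemsep=0in
\item Select a highest bidder $i$. If $b_i<r_i$, keep the item.
\item Otherwise sell to $i$ at price $\max(r_i,\max_{j\ne i}b_j)$.
\end{itemize}

\noindent{\bf Eager Reserves}:
\begin{itemize}\itemsep=0in
\item Discard each bidder $j$ with $b_j<r_j$. If the set $S$ of survivors is empty, keep the item.
\item Otherwise sell to a highest bidder $i$ in $S$ at price $\max(r_i,\max_{j\in S\setminus\{i\}}b_j)$.
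\end{itemize}

Write $\rev_L(\vc{b};\vc{r})$ and $\rev_E(\vc{b};\vc{r})$ for the two revenues, and put
\[
\opt_L=\sup_{\vc{r}}\E[\rev_L(\vc{b};\vc{r})],
\qquad
\opt_E=\sup_{\vc{r}}\E[\rev_E(\vc{b};\vc{r})].
\]
Eager revenue does not depend on tie-breaking: if two survivors share the top bid, that bid is the price. Unless stated otherwise, the lazy auction may break ties by any fixed rule, deterministic or random.

\subsection{Example}

In the lazy auction, a bid that misses its reserve can still set the price for someone else. The eager auction loses this support, and a floor can restore it.

\begin{example}
Take two independent bids uniform on $[0,1]$, and $\vc{r}=(0,\frac12)$. In both auctions bidder $2$ faces the price $\max(\frac12,b_1)$. Bidder $1$ faces $b_2$ in the lazy auction, but in the eager auction her price drops to $0$ whenever $b_2<\frac12$. Now give the eager auction an independent floor $t$, uniform on $[0,\frac12)$. The price for bidder $2$ is unaffected. Bidder $1$ faces $b_2$ if $b_2\ge\frac12$ and $t$ otherwise, so her price is again uniform on $[0,1]$ and independent of her bid.
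\end{example}

\section{Comparing the Two Auctions}

We first prove the main theorem, then show that the construction is an exact simulation, and finally turn to correlated bids.

\subsection{Independent Bidders}

\begin{theorem}\label{thm:main}
Suppose $\D=\D_1\times\dots\times\D_n$. For every reserve vector $\vc{r}$ there is a random floor $t$, independent of the bids, such that
\[
\E[\rev_L(\vc{b};\vc{r})]\le \E[\rev_E(\vc{b};\vc{r}\vee t)].
\]
Consequently $\opt_L\le\opt_E$.
\end{theorem}

We use one observation about a fixed bid vector.

\begin{lemma}\label{lem:floor}
Fix bids $\vc{c}$ and reserves $\vc{r}$. Suppose that $t\le\max_j c_j$, and that $c_j\le t$ whenever $c_j<r_j$. Then $\rev_L(\vc{c};\vc{r})\le\rev_E(\vc{c};\vc{r}\vee t)$.
\end{lemma}

The floor may not depend on the real bids, so we apply the lemma to a copy of them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Independently of $\vc{b}$ and of one another, draw $s_1,\dots,s_n$, where $s_j$ follows $\D_j$ conditioned on $[0,r_j)$. If that interval has probability zero, take $s_j=0$. Define
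\[
t=\max_j s_j,
\qquad
c_j=\begin{cases} b_j &\text{if } b_j\ge r_j,\\ s_j &\text{if } b_j<r_j.\end{cases}
\]
Then
\[
\E[\rev_L(\vc{b};\vc{r})]
\overset{(1)}{=}\E[\rev_L(\vc{c};\vc{r})]
\overset{(2)}{\le}\E[\rev_E(\vc{c};\vc{r}\vee t)]
\overset{(3)}{=}\E[\rev_E(\vc{b};\vc{r}\vee t)]
\overset{(4)}{\le}\opt_E,
\]
for the following reasons.
\begin{enumerate}\itemsep=0in
\item[(1)] Redrawing a bid in $[0,r_j)$ from its conditional distribution preserves $\D_j$. The $c_j$ are independent because the pairs $(b_j,s_j)$ are. Hence $\vc{c}\sim\D$.
\item[(2)] Lemma~\ref{lem:floor} applies. For each $j$, either $c_j=s_j$ or $c_j\ge r_j\ge s_j$. Thus $t\le\max_j c_j$, and $c_j<r_j$ implies $c_j=s_j\le t$.
\item[(3)] If $b_j\ne c_j$, both are below $r_j$, and the eager auction discards $j$ either way.
\item[(4)] Since $t$ is independent of $\vc{b}$, the left side is an average of expected revenues of eager auctions with fixed reserves.
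\end{enumerate}
Taking the supremum over $\vc{r}$ gives $\opt_L\le\opt_E$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:floor}]
We may assume that the lazy auction sells, say to $i$. Then $c_i\ge r_i$ and $c_i=\max_j c_j\ge t$, so $i$ is a highest survivor of the eager auction, and we may take her to be its winner. Her eager price is at least $r_i$, at least $t$, and at least every other surviving bid. Every discarded bid $c_j$ is below $t$ or below $r_j$, and so is at most $t$. Her eager price is therefore at least $\max(r_i,\max_{j\ne i}c_j)$, her lazy price.
\end{proof}

\subsection{Exact Simulation}

The proof of Theorem~\ref{thm:main} is complete. We now note that its inequality (2) can be strict only because of ties.

\begin{proposition}\label{prop:exact}
Suppose the bids are independent and no $\D_j$ has an atom, and draw $t$ as above. The lazy auction with reserves $\vc{r}$ and the eager auction with reserves $\vc{r}\vee t$ have the same joint distribution of winner (if any), winning bid and price.
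\end{proposition}

\begin{proof}
By the reasoning in (1) and (3), it suffices to show that the two auctions agree on $\vc{c}$ almost surely. Almost surely $\vc{c}$ has a unique highest bidder $i$.

If $c_i\ge r_i$, the proof of Lemma~\ref{lem:floor} shows that $i$ wins both auctions and that her eager price is at least her lazy price $p$. Also $s_i\le r_i\le p$, and $s_j\le c_j\le p$ for $j\ne i$. Hence $t\le p$, and the eager price equals $p$.

If $c_i<r_i$, the lazy auction keeps the item. So does the eager auction: $i$ misses her reserve, and every other bid is strictly below $c_i=s_i\le t$.
\end{proof}

\subsection{Correlated Bidders}\label{sec:correlated}

The two results in this section, and the ideas in their proofs, are from \cite{PPV16}.

\begin{theorem}
For every $\D$, we have $\opt_L\le 2\,\opt_E$ and $\opt_E\le 2\,\opt_L$.
\end{theorem}

\begin{proof}
Let $b^{(2)}$ be the second highest bid, or $0$ if $n=1$. Either auction charges more than $b^{(2)}$ only if some bidder $i$ has $b^{(2)}<r_i\le b_i$, and in that case both charge $r_i$. So
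\[
|\rev_L(\vc{b};\vc{r})-\rev_E(\vc{b};\vc{r})|\le b^{(2)}.
\]
Both auctions earn $\E[b^{(2)}]$ with zero reserves, so $\E[b^{(2)}]\le\min(\opt_L,\opt_E)$. Take expectations and then the supremum over $\vc{r}$.
\end{proof}

For symmetric bidders we break ties symmetrically too.

\begin{theorem}
If $\D$ is invariant under permutations of the bidders and ties are broken uniformly at random, then $\opt_L\le\opt_E$.
\end{theorem}

\begin{proof}
The expected lazy payment of bidder $i$ depends on $\vc{r}$ only through $r_i$. By symmetry it equals $g(r_i)$ for a function $g$ common to all bidders. The lazy revenue $\sum_i g(r_i)$ is at most $n\max_i g(r_i)$, which is the lazy revenue of a common reserve. With a common reserve the two auctions coincide.
\end{proof}

\section{Conclusion}

Bids that miss their reserves help the lazy auction's revenue only by supporting the price. When bidders are independent, the seller can sample this support in advance and impose it as a floor. Independence of the bids enters at one point, step (1), where it lets us redraw each low bid separately without changing the joint distribution.

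\end{document}
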